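\documentclass[prl,aps,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\nn{\nonumber}
\def\ov{\overline}
\def\cE{{\cal E}}
\def\cM{{\cal M}}

\title{de-Sitter vacua from type-IIA fluxes and gauged shift symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Villadoro and Zwirner obtained de-Sitter vacua of $N=1$ supergravity
from an exponential superpotential and a gauged axionic shift. They
asked whether the same can be done for type-IIA flux compactifications,
where the dilaton does not factorize. We show that it can, for
Calabi-Yau orientifolds with arbitrary Hodge numbers and intersection
form. An exact sum-of-squares formula for the potential gives Minkowski
and de-Sitter vacua with broken supersymmetry and no massless scalars.
The Minkowski vacua are absolute minima. Integer fluxes make the vacuum
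energy parametrically small, at large volume and weak coupling, and the
R-symmetry can be gauged without anomalies. The results concern
four-dimensional supergravity: the exponential factor is assumed, not
derived from string theory.
\end{abstract}

\maketitle

\section{Introduction}

Massive type-IIA orientifolds are among the few compactifications in
which fluxes alone fix all geometrical moduli
\cite{gl,dkpz,vziia,dgkt,cfi}. Their effective supergravity has
infinitely many anti-de-Sitter (adS) vacua, with and without
supersymmetry \cite{dgkt,cfi,mq}. In the Calabi-Yau case it has no
de-Sitter (dS) critical point \cite{hktt}. It is then natural to ask for
a minimal deformation, compatible with local supersymmetry and gauge
invariance, that produces stable vacua of non-negative energy.

Ref.~\cite{vz} found such a deformation in a simpler setting. It
multiplied the superpotential by $e^{-kS}$ and gauged the shift of
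${\rm Im}\,S$, in combination with an R-symmetry. Further moduli were
included by assuming that they factorize from $S$. Type-IIA fluxes
violate this assumption, and their treatment was stated there as an open
problem. Refs.~\cite{ak,agk} developed the mechanism for a single
modulus coupled to matter, and studied its anomalies. Ref.~\cite{cvz}
gave an anomaly-free dS model with a Fayet-Iliopoulos (FI) term, but
with no flux sector and a strictly positive potential.

Other ways of lifting type-IIA vacua have also been explored.
Ref.~\cite{ks} showed that adding an O'Raifeartaigh sector fails in a
simplified version of the model of \cite{dgkt}. Refs.~\cite{mass} obtain
dS minima with many moduli, using separate non-perturbative terms for
the individual moduli and an $\ov{D6}$-brane uplift. Ref.~\cite{shukla}
uses D-terms induced by geometric fluxes, in specific examples. We know
of no construction that applies to the flux superpotential of an
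arbitrary Calabi-Yau orientifold, and of no solution to the problem of
\cite{vz}.

In this letter we solve that problem for vanishing geometric fluxes. We
first recall the type-IIA effective theory and its consistent D-terms.
We then show that a single exponential factor gives stable Minkowski and
dS vacua on any Calabi-Yau orientifold. Here the F-terms lift the
energy, while the gauging removes the massless axions. Next, we turn on
an FI term and cancel the anomalies. Finally, we treat the opposite sign
of the four-form flux, for a class of models that includes the toroidal
ones; there the D-term does the lifting, as in \cite{vz}.

\section{Fluxes and D-terms in type-IIA supergravity}

The chiral multiplets contain the K\"ahler moduli $T^i=t^i+ib^i$
($i=1,\ldots,h^{1,1}_-$) and the dilaton and complex structure moduli
$U^I=u^I+i\sigma^I$ ($I=0,\ldots,n$, with $n=h^{2,1}$). In terms of the
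intersection numbers, define $N_i(x,y)=\kappa_{ijk}x^jy^k/6$,
$N(x,y,z)=N_i(x,y)z^i$ and $N(x)=N(x,x,x)$. In reduced Planck units
\cite{gl,dgkt},
\bea
K&=&-\log N(T+\ov T)+K_Q(U+\ov U)\,,\\
W_0&=&e\cdot T+m\,N(T)+h\cdot U\,.
\eea
Here $m>0$ is the Romans mass and $h_I$ the NS-NS flux. The two- and
six-form flux quanta have been absorbed in shifts of the axions, and
$e_i$ is the correspondingly shifted four-form flux. About $K_Q$ we only
use that its metric is positive and that $e^{-K_Q}$ is homogeneous of
degree four.

Let $L_I=-\partial K/\partial U^I$ and $L_i=-\partial K/\partial T^i$.
All norms are taken with the K\"ahler metric. Homogeneity gives
\bea
K^{IJ}L_J=2u^I\,,&\quad& K^{IJ}L_IL_J=4\,,\nn\\
K^{ij}L_j=2t^i\,,&\quad& K^{ij}L_iL_j=3\,.
\label{hom}
\eea
In each sector, $\perp$ denotes the part of a covector orthogonal to
$L$. A vector $\zeta^i$ is called primitive if $N(t,t,\zeta)=0$. For
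such a vector,
\be
L_i=\frac{3N_i(t,t)}{2N(t)}\,,\qquad
K_{ij}\zeta^j=-\frac{3N_i(t,\zeta)}{2N(t)}\,.
\label{prim}
\ee

Unless otherwise stated, we assume that
\be
e_i=\pm N_i(\hat t,\hat t)\,,\qquad
h_I\propto L_I(\hat u)\,,\qquad h\cdot\hat u>0\,,
\label{flux}
\ee
for some $\hat t$ in the K\"ahler cone and some $\hat u$ in the moduli
space. With the lower sign, these are the conditions for the
supersymmetric adS vacua of \cite{dgkt}. The upper sign gives
non-supersymmetric adS vacua \cite{cfi,mq}. The tadpole condition
involves $m$ and $h$ but not $e$, so it allows both signs and any size
of $e$. We work in the region $h\cdot u>0$, which for the toroidal
models is the whole moduli space.

Since $W_0$ contains only one combination of the $\sigma^I$, the other
$n$ are massless. We gauge their shifts with $n$ vector multiplets,
\be
X_a^I=i\,q_a^I\,,\qquad q_a\cdot h=0\,,\qquad a=1,\ldots,n\,,
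\ee
where the real vectors $q_a$ are linearly independent. All $n$ vectors
become massive by absorbing these axions. Gauge invariance of
$G=K+\log|W|^2$ allows the deformation
\be
W=e^{-k_IU^I}\,W_0\,,\qquad (k_I\in\mathbb R)\,.
\label{wdef}
\ee
With $f_{ab}$ the gauge kinetic function, the potential is \cite{vz}
\bea
V&=&V_F+V_D\,,\qquad V_F=e^G\,(|\partial G|^2-3)\,,\nn\\
V_D&=&\tfrac12\,[({\rm Re}f)^{-1}]^{ab}D_aD_b\,,\nn\\
D_a&=&q_a^IL_I+\xi_a\,,\qquad \xi_a=q_a^Ik_I\,.
\label{dterm}
\eea
The gauged group acts as an R-symmetry when the FI constants $\xi_a$ do
not all vanish.

\section{A model with stable de-Sitter vacua}

Take the upper sign in Eq.~(\ref{flux}), any $f_{ab}$ with positive real
part, and
\be
k_I=k\,h_I\,,\qquad (k>0)\,.
\label{aligned}
\ee
The vacua will be governed by the single parameter
\be
\eta=k\,\cE\,,\qquad \cE=N(\hat t)/\sqrt m\,.
\ee
Our main result is that there are a number $\eta_*\simeq0.078$ and an
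open interval ${\cal I}$ around it, \emph{the same for all Calabi-Yau
orientifolds, fluxes and gaugings}, with the following properties.
\begin{enumerate}
\item[(i)] For $\eta\in{\cal I}$, $V$ has a local minimum with broken
supersymmetry, at which all physical scalars have strictly positive
squared masses. Its energy has the sign of $\eta-\eta_*$.
\item[(ii)] For $\eta=\eta_*$, $V\ge0$ everywhere, so the Minkowski
vacuum is an absolute minimum. For $\eta>\eta_*$, $V>0$ everywhere.
\end{enumerate}
We prove this in four steps. Decimals marked with $\simeq$ are for
orientation only and are not used in the proof.

\emph{Sum of squares.} Define
\bea
&&\rho=h\cdot u\,,\qquad B=mN(t)\,,\qquad W_0=w+iv\,,\nn\\
&&\gamma=2+k\rho\,,\qquad \tilde e_i=e_i-3mN_i(b,b)\,,
\eea
and write $b=\beta t+b_\perp$, with $b_\perp$ primitive. The use of
axion polynomials such as $\tilde e_i$ follows \cite{himz,mq}. From
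Eq.~(\ref{prim}),
\be
w-\rho-B=\tilde e\cdot t=e\cdot t-3B\beta^2+2B|b_\perp|^2\,.
\label{wrel}
\ee
Up to the overall exponential, the K\"ahler covariant derivatives of $W$
are
\bea
D_IW&\propto&\tfrac12L_I(\rho-\gamma W_0)+h_{\perp I}(1-kW_0)\,,\nn\\
D_iW&\propto&\tfrac13L_i\,[\,4B-2\rho-w+i(12B\beta-3v)\,]\nn\\
&&+\,\tilde e_{\perp i}-4iB\,K_{ij}b_\perp^j\,.
\eea
Hence $V_F=\Pi\,Q$, with $\Pi=e^{K-2k\rho}$ and
\bea
Q&=&(\rho-\gamma w)^2+\tfrac13(4B-2\rho-w)^2-3w^2\nn\\
&&+\,\gamma^2\big(v-12B\beta/\gamma^2\big)^2+48\mu B^2\beta^2\nn\\
&&+\,16B^2|b_\perp|^2+|\tilde e_\perp|^2+|1-kW_0|^2|h_\perp|^2\,,
\eea
where $\mu=1-3/\gamma^2>0$. Now use Eq.~(\ref{wrel}) to eliminate
$\beta^2$ from the term $48\mu B^2\beta^2$, and complete the square in
$w$. In terms of $\delta=\gamma-2>0$ and of the polynomials
\bea
z&=&\gamma^2-3\,,\qquad p=z+\delta\,,\qquad \Delta=3z+1\,,\nn\\
r&=&16+34\delta-30\delta^2-25\delta^3-4\delta^4\,,
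\eea
this gives the exact identity
\bea
Q&=&16\mu B^{4/3}\,[\,\cE^{2/3}-F(\rho,B)\,]\nn\\
&&+\,\tfrac13\Delta\,(w-w_0)^2+\gamma^2\big(v-12B\beta/\gamma^2\big)^2\nn\\
&&+\,16\mu B\,\big(e\cdot t-\cE^{2/3}B^{1/3}\big)+|\tilde e_\perp|^2\nn\\
&&+\,16(1+2\mu)B^2|b_\perp|^2+|1-kW_0|^2|h_\perp|^2\,,\quad
\label{sos}
\eea
where
\bea
w_0&=&[\,(3\gamma-2)\rho+(4+24\mu)B\,]/\Delta\,,\nn\\
F&=&\frac{c_1\rho B-c_0\rho^2-c_2B^2}{16\mu B^{4/3}}\,,\\
c_0&=&\frac{4p}{\Delta}\,,\qquad c_1=\frac{8r}{\gamma^2\Delta}\,,\qquad
c_2=\frac{64z^3}{\gamma^4\Delta}\,.\nn
\eea

Every term after the first line of Eq.~(\ref{sos}) is non-negative. The
only one that is not a square is controlled by the Khovanskii-Teissier
inequality \cite{laz},
\be
e\cdot t=N(\hat t,\hat t,t)\ge N(\hat t)^{2/3}N(t)^{1/3}
=\cE^{2/3}B^{1/3}\,.
\ee
This is the tangent-plane inequality for $N^{1/3}$, which is concave on
the K\"ahler cone because $K_{ij}$ is positive. All the non-negative
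terms vanish together with $V_D$ on the locus
\be
t\propto\hat t\,,\quad u\propto\hat u\,,\quad b_\perp=0\,,\quad
w=w_0\,,\quad v=\frac{12B\beta}{\gamma^2}\,.
\label{locus}
\ee
The condition on $v$ fixes $h\cdot\sigma$. The condition on $w$ fixes
$\beta^2$, and we will have to check that the result is positive. The
problem is thus reduced to the study of $F(\rho,B)$, which carries no
information on the manifold.

\emph{The maximum of $F$.} Set
\be
Y=\sqrt{\frac{c_2}{c_0}}\,\frac B\rho\,,\qquad
\chi=\frac{c_1}{2\sqrt{c_0c_2}}=\frac{r}{4\sqrt{pz^3}}\,.
\ee
At fixed $\rho$, $F$ is a positive multiple of
$Y^{-4/3}(2\chi Y-1-Y^2)$. If $\chi\le1$, then $F\le0$. If $\chi>1$, $F$
has a unique, non-degenerate maximum in $Y$. It lies at $Y=y\in(0,1)$,
where $\chi=2/y-y$, and there
\bea
kF^{3/2}&=&H(\gamma)\equiv\frac{\delta}{\gamma\,\Theta}\,,\nn\\
\Theta&=&\frac{y^2}{2\sqrt p}\left[\frac{\Delta}{3z(1-y^2)}\right]^{3/2}.
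\label{hdef}
\eea

For $\delta\ge1/3$ we have $\chi<1$. Indeed, $r=1865/81<1936/81=4z^2$ at
$\delta=1/3$; beyond this point $r'\le34<(4z^2)'$; and $p\ge z$. Primes
denote derivatives with respect to $\gamma$.

For $0\le\delta\le1/3$, introduce
\be
P=\frac{p'}{2p}\,,\quad Z=\frac{3\gamma}{z}\,,\quad
J=\frac{9\gamma}{\Delta}\,,\quad R=\frac{r'}{r}\,.
\ee
In this range $r\ge16+21\delta$, $r'\le34-60\delta$ and $r''<0$. Thus
$R'<0$ and $R\le(34-60\delta)/(16+21\delta)$. It follows that
\be
R\le P\le Z/2\,,\qquad 2R\le J\le Z\,.
\label{bounds}
\ee
After cross-multiplication, the two bounds on $R$ reduce to the
positivity of $12-83\delta+574\delta^2+120\delta^3$ and of
$16+186\delta+1425\delta^2+360\delta^3$. The other two follow from
$p\ge z$ and $\Delta>3z$. In particular,
\be
\ell\equiv-\chi'/\chi=P+Z-R\ge Z>0\,.
\ee
So $\chi$ decreases from $\chi(2)=4$ and crosses $1$ exactly once, at
some $\gamma_1<7/3$. On $(2,\gamma_1)$, $y$ increases from $\sqrt6-2$ to
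$1$, with
\be
\frac{y'}{y}=\ell\,\frac{2-y^2}{2+y^2}\,,\qquad
\omega\equiv\frac1{1-y^2}>\frac54\,.
\label{yprime}
\ee
Differentiating Eq.~(\ref{hdef}) gives
\be
\Sigma\equiv\Theta'/\Theta=\omega\ell+J-R\ge\omega Z+J/2\,.
\ee
Now use $P'>-2P^2$, $Z'>-\frac23Z^2$, $J'>-\frac23J^2$, $R'<0$ and
$\omega'>0$. With Eq.~(\ref{bounds}), they imply
\be
\Sigma'>-\tfrac76\,\omega Z^2-\tfrac23J^2\,,\qquad
\Sigma^2>\tfrac54\,\omega Z^2+J^2\,,
\ee
and therefore $\Sigma'+\Sigma^2>0$.

The function $H$ is positive on $(2,\gamma_1)$ and tends to zero at both
ends. At any critical point $\Sigma=2/(\gamma\delta)$, and so
\be
(\log H)''=-(\gamma-1)\Sigma^2-\Sigma'<0\,.
\ee
Hence $H$ has exactly one critical point $\gamma_*$, a non-degenerate
maximum. We define $\eta_*=H(\gamma_*)$. We have shown that
$F\le(\eta_*/k)^{2/3}$, with equality at a single point $(\rho,B)$,
where the Hessian of $F$ is negative definite. Eq.~(\ref{sos}) then
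gives the inequalities in (ii).

\emph{Existence of the vacuum.} At $\gamma=2.1$ we have $p=1.51$,
$z=1.41$, $\Delta=5.23$, $r=19.0746$ and $r'=27.234$. These values give
$2.317<\chi<2.319$, hence $2/3<y<0.67$ and $\omega>9/5$. They also give
$\ell>4.7$ and $J-R>2$. Thus $\Sigma>10>2/(\gamma\delta)$ there, which
shows that $\gamma_*<2.1$.

Now put $\cE^{2/3}=F$ and $Y=y$. On the locus (\ref{locus}),
Eq.~(\ref{wrel}) becomes $3B\beta^2=FB^{1/3}+\rho+B-w_0$, that is
\be
\frac{\Delta B\beta^2}{\rho}=\delta(\gamma+1)+\frac{\sqrt{pz}}{y}
\left[1-\frac34\,y^2\Big(1+\frac1z\Big)^2\right].
\label{beta}
\ee
The product $y(1+1/z)$ increases with $\gamma$, because by
Eq.~(\ref{yprime}) its logarithmic derivative exceeds
$(\ell-Z)/3\ge0$. At $\gamma=2.1$ it is smaller than
$0.67\times1.71<2/\sqrt3$. So $\beta^2>0$ at $\gamma_*$, and the locus
(\ref{locus}) contains two points, with opposite signs of $\beta$, at
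which $V=0$ for $\eta=\eta_*$. Their position is
\be
k\rho\simeq0.090\,,\qquad B\simeq0.535\,\rho\,,\qquad
|\beta|\simeq0.38\,.
\ee
Since $v\ne0$, the gravitino mass $m_{3/2}^2=\Pi|W_0|^2$ does not
vanish. As $V=0$, supersymmetry is broken.

\emph{Masses and vacuum energy.} Because
$\partial w/\partial\beta=-6B\beta\ne0$, a complete set of
gauge-invariant coordinates near the vacuum is given by $\rho$, $B$,
$w$, $v$, a primitive displacement $\zeta$ of $t$, $b_\perp$, and a
displacement $\delta u$ with $h\cdot\delta u=0$. The first line of
Eq.~(\ref{sos}) has a positive Hessian in $(\rho,B)$, and the second
line then fixes $w$ and $v$. To second order, the last two lines are
\bea
&&\tfrac{32}3\mu B\,(e\cdot t)\,|\zeta|^2
+\tfrac{16}9\,|(e\cdot t)\zeta+3B\beta b_\perp|^2\nn\\
&&+\,16(1+2\mu)B^2|b_\perp|^2+\rho^2|1-kW_0|^2|\delta u|^2\,,\quad
\label{hess}
\eea
where we used Eq.~(\ref{prim}) and
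$h_{\perp I}=\rho K_{IJ}\delta u^J$ to first order. This form is
positive definite, since $v\ne0$ implies $kW_0\ne1$. The Hessian of
$V_F$ is therefore positive definite, and $V_D$ adds a non-negative
term.

As in the adS vacua \cite{mq,acnr}, the masses generated by $V_F$ do not
depend on the manifold. Each primitive K\"ahler modulus gives two real
scalars, with $m^2/m_{3/2}^2\simeq0.45$ and $2.0$. Each complex
structure modulus has $m^2/m_{3/2}^2\simeq0.15$, plus its D-term mass.

It remains to vary $\eta$. On the locus (\ref{locus}),
\be
V=C\,\frac{e^{-2k\rho}\,\mu B^{1/3}}{\rho^4}\,(\cE^{2/3}-F)\,,
\label{vred}
\ee
with $C$ a positive constant. Up to a factor $Ck^3$, this is a fixed
function of $k\rho$, $kB$ and $\eta$. By the implicit function theorem,
its non-degenerate minimum persists for $\eta$ near $\eta_*$, with
$\beta^2>0$. The value at the minimum increases strictly with $\eta$,
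since Eq.~(\ref{vred}) does.

The transverse fields enter the prefactor $\Pi$ only through
$\delta K_Q=2|\delta u|^2+\ldots$ at fixed $\rho$. The minimum of
Eq.~(\ref{vred}) is thus a critical point of the full potential, and the
only new transverse mass term is $2V|\delta u|^2$. It is positive for
$V>0$, and is dominated by Eq.~(\ref{hess}) for small negative $V$. None
of these conditions involves the manifold or the gauging. This completes
the proof of (i) and (ii).

\emph{Parametric control.} A small positive vacuum energy does not
require a tuning of $k$. Fix $m$ and $h$, and take $e=Me^{(1)}$, with
integer $M$ and integer flux $e^{(1)}$. Then $\eta\propto kM^{3/2}$. For
any sufficiently small $k$, the first $M$ with $\eta>\eta_*$ has
$M\sim k^{-2/3}$ and $\eta-\eta_*=O(1/M)$. It gives a stable dS vacuum
with
\be
0<\frac{V}{m_{3/2}^2}=O\Big(\frac1M\Big)\,,\quad t\sim M^{1/2}\,,\quad
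u\sim M^{3/2}\,.
\ee
The string coupling scales as $t^{3/2}/u\sim M^{-3/4}$. The gravitino
mass, $m_{3/2}\sim M^{-9/4}$, lies parametrically below the Kaluza-Klein
scale $u^{-1}t^{-1/2}\sim M^{-7/4}$. The large-flux hierarchies of
\cite{dgkt} thus survive the lifting.

\section{Models with gauged R-symmetry}

In the model above $\xi_a=0$, and no fermion is charged. With the
gauge-invariant choice
\be
f_{ab}=c_{ab}\;h\cdot U\,,
\label{fchoice}
\ee
where $c$ is any positive definite real matrix, there are no gauge
anomalies. We now give two extensions with $\xi\ne0$, both for $n\ge1$.

\emph{FI terms on any Calabi-Yau orientifold.} Keep
Eq.~(\ref{fchoice}), and replace Eq.~(\ref{aligned}) by
\be
k_I=k\,(h_I+\varepsilon j_I)\,,\qquad
\xi_a=k\varepsilon\,q_a\cdot j\,,
\ee
with $j$ any fixed covector not proportional to $h$. We show that the
vacua persist for $|\varepsilon|<\varepsilon_0$, with $\varepsilon_0>0$
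independent of $k$, of the charges and of the gauge couplings.

The rescaling $U\to U/k$, $T\to T/k^{1/3}$, $e\to e/k^{2/3}$ sets $k=1$,
up to the normalization of $V$ and of $c$. A change of the $q_a$ can
also be absorbed in $c$. At $\varepsilon=0$ we have
$\delta D_a=-2q_a^IK_{IJ}\delta u^J$, which is invertible on the
displacements with $h\cdot\delta u=0$. So for small $\varepsilon$ the
quantities $d_a=D_a/\sqrt\rho$ can replace $\delta u$ as coordinates. In
these coordinates
\be
V_D=\tfrac12\,(c^{-1})^{ab}d_ad_b
\ee
is exactly quadratic.

Choose a small closed ball centred on the Minkowski vacuum, on which
$V_F$ has a positive definite Hessian and is larger on the boundary than
at the centre. Both properties survive small changes of $\varepsilon$
and $\eta$. They also survive the addition of $V_D$ for every $c$, since
$V_D$ is convex, non-negative and zero at the centre. Thus $V$ has a
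unique, non-degenerate minimum inside the ball.

The value of $V$ there lies between the minimum of $V_F$ on the ball and
its minimum on the slice $d=0$. These coincide at $\varepsilon=0$. The
vacuum energy therefore differs from that of the previous section by
$O(\varepsilon)$, uniformly in $c$, and still changes sign as $\eta$ is
varied. By uniform convexity the minimum also moves by $O(\varepsilon)$,
so that
\be
(c^{-1})^{ab}d_b=-\partial V_F/\partial d_a=O(\varepsilon)\,.
\label{dsmall}
\ee

The fermions are now charged. In units of $\xi_a/2$, the gravitino and
the $n_V$ gauginos have charge $-1$, and the $n_C$ modulini have charge
$+1$. The gravitino counts with weight $3$ in the cubic anomaly and
$-21$ in the gravitational one \cite{vz}. Adapting the spectrum of
\cite{cvz}, we add canonically normalized chiral multiplets that do not
appear in $W$: one with scalar charge $+\xi_a$, $n_-$ with charge
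$-\xi_a$, and $n_0$ neutral ones. Their fermions have charges $3$, $-1$
and $1$. The cubic and gravitational anomalies are proportional to
\bea
&&-3-n_V+n_C+27-n_-+n_0\,,\nn\\
&&\phantom{-}21-n_V+n_C+3-n_-+n_0\,,
\eea
and both vanish if
\be
n_--n_0=24+n_C-n_V\,.
\ee
This always has a solution. All charge vectors are proportional to
$\xi_a$, so the mixed anomalies among the $U(1)$ factors vanish too.
Since $f_{ab}$ is invariant, there is no Green-Schwarz variation.

The potential is even in each new scalar. At the origin their squared
masses are $m_{3/2}^2+V_F$, plus a D-term contribution
$\mp\xi_a(c^{-1})^{ab}d_b/\sqrt\rho$ for the charged ones. By
Eq.~(\ref{dsmall}), the latter is $O(\varepsilon^2)\,m_{3/2}^2$. Near
$\eta_*$ all the new scalars are therefore massive, and the vacuum is
unchanged.

\emph{D-term lifting for the supersymmetric sign.} Take now the lower
sign in Eq.~(\ref{flux}), with $e=Me^{(1)}$. Write $U^0=S=s+i\sigma$,
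and assume
\be
K_Q=-\log(S+\ov S)+K_3(U^\alpha+\ov U^\alpha)\,,
\ee
where $\alpha=1,\ldots,n$ and $e^{-K_3}$ is homogeneous of degree three.
This covers the untwisted moduli of
$T^6/(\mathbb Z_2\times\mathbb Z_2)$. We require $h_\alpha$ to be a
positive multiple of $L_\alpha$ at some point, and label the fields so
that $h_1\ne0$. The flux $h_0$ is arbitrary, so $S$ does not factorize
in $W_0$. As in \cite{vz}, choose
\be
W=e^{-kS}\,W_0\,,\qquad f_{ab}=S\,\delta_{ab}\,,\qquad (k>0)\,.
\ee
Take $q_1=q\,(1,-h_0/h_1,0,\ldots,0)$, and $q_a^0=0$ for $a\ge2$. The
first $U(1)$ is an R-symmetry, with $\xi_1=kq$. We show that, for any
$k$ and all sufficiently large $M$, there is an interval of $q$ with
stable vacua whose energy passes through zero.

Rescale $S\to S/k$, $U^\alpha\to M^{3/2}U^\alpha$ and $T\to M^{1/2}T$.
Up to the factor $kM^{-3}$, the potential then depends on $k$, $M$, $q$
and $h_0$ only through
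\be
\hat q=qkM^{3/2}\,,\qquad \tau=h_0/(kM^{3/2})\,.
\ee
It is a smooth function of these parameters and of the gauge-invariant
variables $s$, $u^\alpha$, $T^i$ and ${\rm Im}(\tau S+h_\alpha U^\alpha)$.
It is thus enough to find a non-degenerate Minkowski minimum at
$\tau=0$, whose energy increases with $\hat q^2$.

At $\tau=0$, let $G_1$ be the K\"ahler function of the fields
$(T^i,U^\alpha)$, and let $g=1+2s$. Then
\be
V=\frac{e^{G_1-2s}}{2s}\,\big(g^2-3+|\partial G_1|^2\big)
+\frac{\hat q^2g^2}{(2s)^3}+\ldots\,,
\label{vtau}
\ee
where the dots are the non-negative D-terms with $a\ge2$. These vanish
at the critical point of $G_1$, which has vanishing axions,
$t\propto\hat t$, $L_\alpha\propto h_\alpha$, and
\be
W_0=B=-\tfrac23\,e\cdot t=\tfrac23\,h_\alpha u^\alpha\,.
\ee
At this point $V$ is stationary in $(T^i,U^\alpha)$ for every $s$, and
\bea
V&=&\frac{g^2}{(2s)^3}\,\big[\,\hat q^2-e^{G_1}\Phi(g)\,\big]\,,\nn\\
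\Phi&=&e^{1-g}\,(1-1/g)^2\,(3-g^2)\,.
\eea
On $(1,\sqrt3)$ we have $(\log\Phi)''<0$, and $\Phi$ vanishes at both
ends. So $\Phi$ has a non-degenerate maximum, and for
$\hat q^2=e^{G_1}\max\Phi$ we recover the Minkowski minimum in $s$ of
\cite{vz}. It has $1<g^2<3$ and $V_D=(3-g^2)\,m_{3/2}^2>0$.

The other masses follow from the matrix of holomorphic second
derivatives of $G_1$ at its critical point,
\be
\cM_{AB}=K_{AB}+\frac{\partial_A\partial_BW_0}{W_0}-L_AL_B\,,
\ee
where $A,B$ run over $(T^i,U^\alpha)$. In an orthonormal frame, $\cM$
equals $-3$ on the primitive K\"ahler directions, and $+1$ on the $n-1$
directions with $h_\alpha\delta U^\alpha=0$. On the two radial
directions it is
$\left(\begin{smallmatrix}6&-3\\-3&-2\end{smallmatrix}\right)$, with
eigenvalues $7$ and $-3$.

For a fluctuation $x_1+ix_2$ with eigenvalue $\lambda$, we have
$\delta G_1=(1+\lambda)x_1^2+(1-\lambda)x_2^2$ and
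$|\partial G_1|^2=(1+\lambda)^2x_1^2+(1-\lambda)^2x_2^2$. The first term
of Eq.~(\ref{vtau}) then gives, as for any supersymmetric sector that
factorizes in $G$ \cite{as},
\bea
\delta V/m_{3/2}^2&=&(\lambda+1)(\lambda+g^2-2)\,x_1^2\nn\\
&&+\,(\lambda-1)(\lambda+2-g^2)\,x_2^2\,.
\eea
For $1<g^2<3$ and $\lambda=7,-3,1$, all coefficients are positive,
except that of $x_2^2$ at $\lambda=1$, which vanishes. Those $n-1$ modes
are the axions absorbed by the vectors with $a\ge2$. The minimum is thus
non-degenerate in the physical fields. The implicit function theorem
continues it to small $\tau$, that is to large $M$ at fixed $h_0\ne0$,
as claimed.

\section{Discussion}

The lack of factorization in type-IIA compactifications is no obstacle
to the mechanism of \cite{vz}. For one sign of the four-form flux, a
single exponential stabilizes any number of moduli in Minkowski or dS
space, whatever the intersection numbers and the function $K_Q$. The
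proof is global: for $\eta\ge\eta_*$ the moduli space contains no region
of negative energy. For the other sign, the original D-term lifting
works at large flux, whenever the dilaton separates in the K\"ahler
potential.

There is no conflict with the no-go results of \cite{hktt,ks}, whose
potentials correspond to $k=0$ and hence to $\eta=0$. In that limit
$\gamma=2$, the function $F$ is unbounded above, and Eq.~(\ref{vred})
describes the adS branch called A2-S1 in \cite{mq}. The exponential
makes $F$ bounded, and this allows the energy to cross zero. Since the
deformation changes $G$ only by $-2k_Iu^I$, it preserves all the axionic
periodicities of the flux potential. As noticed in \cite{cvz}, an FI
term of a vector that is massive everywhere can be removed by a K\"ahler
transformation, so our $\xi_a$ need not be quantized.

Several limitations should be kept in mind. The analysis is classical,
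and does not address decays that change the fluxes. Geometric fluxes are
not included. The bound $\varepsilon_0$ depends on $K_Q$ and $j$, and we
have not estimated it. In the last model $f_{ab}$ shifts under the
R-symmetry, so anomaly cancellation remains model dependent there, as in
\cite{vz,agk}.

Most importantly, as in \cite{vz}, the exponential in Eq.~(\ref{wdef})
and the gaugings are inputs, and large moduli require a small $k$. We do
not claim that these vacua are solutions of string theory. Whether
string theory can generate such a factor is still open; our results show
that, if it does, the type-IIA moduli can be stabilized at positive
energy.

\end{document}
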